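\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmax}{\tau_{\max}}
\newcommand{\ttwo}{\tau_{\max_2}}
\newcommand{\pa}{\mathrm{pa}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Minimal Couplings and the Max-Doeblin Coefficient\\ for Arbitrary Channels}
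\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa$ be the least expected number of distinct values in a coupling of $n$ given distributions. Makur and Singh showed that $\kappa$ equals the max-Doeblin coefficient $\tmax$, the sum of the pointwise maxima, when the pointwise second maxima sum to at most one. They asked for the value of $\kappa$ when this hypothesis fails and $n\ge4$. We first express $\kappa$, for every $n$ and with no hypothesis, as a maximum over a finite list of statistics that does not depend on the alphabet. For $n=4$, we find the list and obtain a closed form. We then prove an unconditional bound on $\kappa-\tmax$ that contains the theorem of Makur and Singh. It is exactly optimal on an interval beyond their threshold, and asymptotically optimal at every fixed level beyond the threshold. In particular, the largest possible value of $\kappa/\tmax$ is $(1+o(1))\ln n$. Finally, we show that no efficient formula exists for general $n$. Deciding whether $\kappa=\tmax$ is NP-hard, and unless NP has quasi-polynomial time algorithms, no polynomial time algorithm distinguishes $\kappa=\tmax$ from $\kappa>(1-\epsilon)\tmax\ln n$. Thus, under this assumption, $\tmax$ is an asymptotically optimal efficient approximation of $\kappa$.
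\end{abstract}

\section{Introduction}

There has been much recent interest in extending the coupling characterization of total variation (TV) distance from two distributions to many. Let $W$ be a channel whose rows are probability mass functions (PMFs) $P_1,\dots,P_n$ on a finite set $\Y$. Makur and Singh \cite{MS24} studied the quantities
\[
\tau(W)\triangleq\sum_{y\in\Y}\min_i P_i(y),\qquad
\tmax(W)\triangleq\sum_{y\in\Y}\max_i P_i(y),\qquad
\ttwo(W)\triangleq\sum_{y\in\Y}\max\nolimits_2\{P_1(y),\dots,P_n(y)\},
\]
where $\max_2$ is the second largest entry, counted with multiplicity. The first is the \emph{Doeblin coefficient}. The second is the \emph{max-Doeblin coefficient}, whose logarithm is maximal leakage \cite{IWK20}. They related $\tmax$ to the following optimization problem.

\begin{definition}[Minimal Coupling Value]
For a channel $W$ with rows $P_1,\dots,P_n$, let
\[
\kappa(W)\triangleq\min\sum_{y\in\Y}\P\Big(\bigcup_{i=1}^n\{Y_i=y\}\Big)=\min\E\big|\{Y_1,\dots,Y_n\}\big|,
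\]
where the minimum is over all couplings with $Y_i\sim P_i$.
\end{definition}

One always has $\kappa(W)\ge\tmax(W)$. By \cite[Theorem 4]{MS24}, equality holds if $\ttwo(W)\le1$. For $n=3$, \cite[Proposition 1]{MS24} gives $\kappa(W)=\tmax(W)+(\ttwo(W)-1)_+$. The value of $\kappa(W)$ for $n\ge4$ and $\ttwo(W)>1$ was left open there. Our objective is to describe $\kappa(W)$ for all channels.

\subsection{Related Literature on Minimal Couplings}

The closest work is the sequel \cite{MS25} by the same authors. For $n=4$, it gives a weaker sufficient condition for $\kappa=\tmax$, and it applies minimal couplings to maximal leakage in Bayesian networks. It lists as open problems the characterization of the channels with $\kappa=\tmax$, and the bounding of the gap between the two quantities.

Phan, Flamich, Khisti, and Asoodeh \cite{PFKA26} study $\kappa$ for the purpose of coupling Markov chains. They give a lower bound in terms of hockey-stick divergences and an upper bound in terms of pairwise TV distances. The latter is of order $n$ whenever a constant fraction of these distances is bounded away from zero.

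Coupling many distributions through shared rejection sampling is a known technique, cf.\ Kleinberg and Tardos \cite{KT02} and Angel and Spinka \cite{AS19}. Logarithmic losses in such roundings are familiar from set cover \cite{Lov75}. In exact channel simulation with shared randomness, one studies the maximal, rather than the expected, number of values. Cubitt, Leung, Matthews, and Winter \cite{CLMW11} showed that $\log\tmax$ is the asymptotic cost of that task.

Our hardness proof adapts the set cover reductions of Lund and Yannakakis \cite{LY94} and Feige \cite{Fei98}, in a two-prover form similar to that of Moshkovitz \cite{Mos15}. The idea of permuting colors, so that local views do not depend on the witness, is taken from the work of Feige, Halld\'orsson, Kortsarz, and Srinivasan on the domatic number \cite{FHKS02}. The complexity of minimum-entropy coupling, which has a different objective, is treated in \cite{Wang26}.

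\subsection{Main Contributions}

\begin{enumerate}
\item Theorem~\ref{thm:general} gives a finite formula for $\kappa(W)$ for every $n$. It follows from linear programming duality, after a reduction to random partitions.
\item Theorem~\ref{thm:four} gives $\kappa(W)$ in closed form for $n=4$. This yields a necessary and sufficient condition for $\kappa=\tmax$, which is strictly weaker than the condition of \cite{MS25}.
\item Theorem~\ref{thm:gap} removes the hypothesis of \cite[Theorem 4]{MS24} at the price of an explicit error term. Theorem~\ref{thm:sharp} shows that this term is sharp.
\item Theorem~\ref{thm:hard} shows that $\kappa(W)$ is hard to compute, and identifies $\ln n$ as the threshold for approximating it.
\item Proposition~\ref{prop:bn} removes the hypotheses from a Bayesian network bound of \cite{MS25}.
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:main} states and discusses the results. Section~\ref{sec:exact} proves the exact formulas, Section~\ref{sec:bounds} proves the bounds, and Section~\ref{sec:hard} proves hardness. Section~\ref{sec:conclusion} records what remains open.

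\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $(x)_+=\max\{x,0\}$, and $m=|\Y|$, and we assume that $n\ge2$. The column of $W$ indexed by $y$ is $W_y=(P_1(y),\dots,P_n(y))$. The standard basis vectors are $e_i$, the all-ones vector is $\one$, and the indicator of a set or event $J$ is $\one_J$. For a vector $a$ and a set $B$ of coordinates, $a(B)$ is the sum of those coordinates. For a non-negative vector $p$, $|p|$ is the sum of all its coordinates. Finally, $\cB$ is the family of non-empty subsets of $[n]$, which we call \emph{blocks}.

\section{Main Results and Discussion}\label{sec:main}

\subsection{Exact Characterization for All Channels}

A coupling partitions $[n]$ according to which variables agree. Let $\cQ_n\subset\R^{\cB}$ be the set of vectors $(\P(B\in\Pi))_{B\in\cB}$, where $\Pi$ ranges over the random partitions of $[n]$. Define
\[
\cF_n\triangleq\Big\{f\in\R^{\cB}:\sum_{B\in\pi}f(B)\le|\pi|\text{ for every partition $\pi$ of }[n]\Big\}.
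\]
For $p\in\R^n_{\ge0}$, let $\cD(p)$ be the set of $\mu\in\R^{\cB}_{\ge0}$ such that $\sum_{B\ni i}\mu(B)=p_i$ for all $i$. For $f\in\R^{\cB}$, let
\begin{equation}\label{eq:H}
H_f(p)\triangleq\min_{\mu\in\cD(p)}\langle f,\mu\rangle
=\max\big\{\langle a,p\rangle: a\in\R^n,\ a(B)\le f(B)\text{ for all }B\in\cB\big\},
\end{equation}
where the equality is linear programming (LP) duality.

\begin{theorem}[Minimal Coupling for Arbitrary Channels]\label{thm:general}
For every channel $W$ with $n$ inputs,
\begin{align}
\kappa(W)&=\min\Big\{\sum_y|\mu_y|:\ \mu_y\in\cD(W_y)\text{ for all }y,\ \sum_y\mu_y\in\cQ_n\Big\}\label{eq:primal}\\
&=\max_{f\in\cF_n}\sum_y H_f(W_y).\label{eq:dual}
\end{align}
Moreover, there is a finite set $\cF_n^*\subset\cF_n$ of rational vectors, depending only on $n$, that contains a maximizer for every $\Y$ and $W$.
\end{theorem}

The proof is in Section~\ref{pf:general}. The choice $f\equiv1$ gives $\tmax(W)$. Hence, $\kappa(W)=\tmax(W)$ if and only if no $f\in\cF_n^*$ gives a larger value. Each $H_f$ is a maximum of finitely many linear forms. So, for fixed $n$, the formula takes $O(m)$ arithmetic operations, although a coupling has $m^n$ entries.

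\subsection{Closed Form for Four Distributions}

For $p\in\R^4_{\ge0}$, $J\subseteq[4]$, and $l\in[4]$, define
\begin{align*}
h_J(p)&\triangleq\max\Big\{\max_{i<j}\frac{p_i+p_j}{2},\ \ \max_{i\notin J}p_i,\ \ \max_{j\in J}\Big(\frac{|p|}{2}-p_j\Big)\Big\},\\
g_l(p)&\triangleq\max\Big\{p_l,\ \ \frac{|p|}{2},\ \ \max_{i<j,\ l\notin\{i,j\}}(p_i+p_j)\Big\},
\end{align*}
where maxima over empty sets are omitted.

\begin{theorem}[Minimal Coupling when $n=4$]\label{thm:four}
For every channel $W$ with four inputs,
\[
\kappa(W)=\max\Big\{\max_{J\subseteq[4]}\sum_y h_J(W_y),\ \ \max_{l\in[4]}\sum_y g_l(W_y)-1\Big\}.
\]
\end{theorem}

The proof is in Section~\ref{pf:four}. The term $J=\emptyset$ is $\tmax(W)$, and the term $J=[4]$ is $2-\tau(W)$. Thus, $\kappa(W)=\tmax(W)$ exactly when none of the other nineteen terms exceeds the term $J=\emptyset$.

The sufficient condition of \cite{MS25} is
\begin{equation}\label{eq:MS}
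\min\{N_{12},N_{34}\}+\min\{N_{13},N_{24}\}+\min\{N_{14},N_{23}\}\ge\ttwo(W)-1,
\end{equation}
where $N_{ij}=\sum_y(\min\{P_i(y),P_j(y)\}-\max_{k\ne i,j}P_k(y))_+$. It is not necessary. Take $\Y=\{0,23,24,34\}$, and let $P_1$ be the point mass at $0$. For $j\in\{2,3,4\}$, let $P_j$ be uniform on $0$ and the two symbols containing $j$. Then $\tmax=2$, $\ttwo=4/3$, and $N_{1j}=0$ for all $j$, so \eqref{eq:MS} fails. However, choose $j\in\{2,3,4\}$ uniformly, set $Y_1=Y_j=0$, and give the other two variables their common non-zero symbol. This coupling always has two values, so $\kappa=\tmax$.

\subsection{Sharp Bounds on the Gap}

\begin{theorem}[Unconditional Minimal Coupling Bound]\label{thm:gap}
Let $W$ be any channel with $n$ inputs, and let $\sigma=\max\{1,\ttwo(W)\}$. Then,
\begin{equation}\label{eq:gap}
0\le\kappa(W)-\tmax(W)\le\min\Big\{(n-2)(\sigma-1),\ \ \min_{k\in\{1,2,\dots\}}\Big[k+n\Big(1-\frac1\sigma\Big)^k\Big]-\sigma\Big\}.
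\end{equation}
Consequently, $\kappa(W)\le\tmax(W)+\sigma\ln(n/\sigma)\le(1+\ln n)\,\tmax(W)$.
\end{theorem}

The proof is in Section~\ref{pf:gap}. The case $\sigma=1$ is \cite[Theorem 4]{MS24}, and the case $n=3$ gives the upper bound in \cite[Proposition 1]{MS24}. Plain rejection sampling would suffice for the final factor $1+\ln n$. The additive form, which vanishes at $\sigma=1$, comes from sharing only the mass below the second maxima.

To measure how tight \eqref{eq:gap} is, define for $\sigma\ge1$
\[
G_n(\sigma)\triangleq\sup\{\kappa(W)-\tmax(W):\ W\text{ has $n$ inputs and }\ttwo(W)\le\sigma\}.
\]

\begin{theorem}[Optimality of the Bound]\label{thm:sharp}
The following statements hold:
\begin{enumerate}
\item \emph{(Near the Threshold)} If $n\ge3$ and $1\le\sigma\le n/(n-1)$, then $G_n(\sigma)=(n-2)(\sigma-1)$. The supremum is attained by an $n$-ary symmetric channel.
\item \emph{(Beyond the Threshold)} For every fixed $\sigma>1$ and all large $n$,
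\[
\frac{\ln n-2\ln\ln n}{\ln\frac{\sigma}{\sigma-1}}-\sigma\ \le\ G_n(\sigma)\ \le\ \bigg\lceil\frac{\ln n}{\ln\frac{\sigma}{\sigma-1}}\bigg\rceil .
\]
If $\sigma=q/(q-1)$ for a prime power $q$, the lower bound improves to $\lfloor\log_q n\rfloor-2$.
\item \emph{(Worst Ratio)} The supremum of $\kappa(W)/\tmax(W)$ over channels with $n$ inputs is $(1+o(1))\ln n$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{pf:sharp}. The $n$-ary symmetric channel with crossover probability $\delta>1-1/n$ is the example given in \cite{MS24} of a channel that violates $\ttwo\le1$. The proof of Part 1 shows that it has $\kappa=2-n(1-\delta)$ for all $n\ge3$.

\subsection{Computational Hardness}

One might hope for an efficient analog of Theorem~\ref{thm:four} for all $n$, or at least for a better efficient estimate of $\kappa$ than $\tmax$. The next theorem rules out both, under standard assumptions. The input is a rational stochastic matrix $W$ with $n$ rows.

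\begin{theorem}[Hardness of Minimal Coupling]\label{thm:hard}
The following statements hold:
\begin{enumerate}
\item For every constant $c>1$, it is NP-hard to distinguish $\kappa(W)=\tmax(W)$ from $\kappa(W)>c\,\tmax(W)$.
\item For every $\epsilon\in(0,1)$, no polynomial time algorithm distinguishes $\kappa(W)=\tmax(W)$ from $\kappa(W)>(1-\epsilon)\tmax(W)\ln n$, unless every problem in NP can be solved in deterministic time $\exp((\ln N)^{O(1)})$ on inputs of length $N$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:hard}. Part 2 matches the factor $1+\ln n$ of Theorem~\ref{thm:gap}. Hardness of set cover does not imply it directly, because a small set of outputs meeting all supports need not yield a coupling with the prescribed marginals.

\subsection{Maximal Leakage over Bayesian Networks}

In \cite[Corollary 1]{MS25}, minimal couplings are used to prove the following bound when $\ttwo(P_{U|\pa(U)})\le1$ and $\ttwo(P_{V|X})\le1$. Although such couplings need not attain $\tmax$ in general, the bound itself always holds.

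\begin{proposition}[Unconditional Leakage Recursion]\label{prop:bn}
Consider a Bayesian network on finite alphabets with source $X$. Let $V$ be a set of nodes, and let $U\notin V\cup\{X\}$ be a node with parents $\pa(U)$ and with no directed path to $V$. Then,
\[
\tmax(P_{V\cup\{U\}|X})\le\tmax(P_{U|\pa(U)})\,\tmax(P_{V|X})-\big(\tmax(P_{U|\pa(U)})-1\big)\,\tau(P_{V\cup\pa(U)|X}).
\]
\end{proposition}

The short proof, which uses no coupling, is in Section~\ref{pf:bn}.

\section{Proofs of the Exact Characterizations}\label{sec:exact}

\subsection{Proof of Theorem~\ref{thm:general}}\label{pf:general}

\textbf{Primal formula:} Given a coupling, set $\mu_y(B)=\P(\{i:Y_i=y\}=B)$. These vectors are feasible in \eqref{eq:primal}, and $\sum_y|\mu_y|$ is the expected number of distinct values.

Conversely, take feasible vectors $\mu_y$. Let $\nu=\sum_y\mu_y$, and draw a partition $\Pi$ with $\P(B\in\Pi)=\nu(B)$. Independently label each block $B\in\Pi$ by $y$ with probability $\mu_y(B)/\nu(B)$, and let $Y_i$ be the label of the block containing $i$. Then $\P(Y_i=y)=\sum_{B\ni i}\mu_y(B)=P_i(y)$. The expected number of distinct values is at most $\E|\Pi|=\sum_y|\mu_y|$.

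\textbf{Dual formula:} Write \eqref{eq:primal} as the minimum of $\sum_\pi x_\pi|\pi|$ over $x_\pi\ge0$ and $\mu_y\in\cD(W_y)$, subject to $\sum_{\pi\ni B}x_\pi=\sum_y\mu_y(B)$ for all $B$. Summing these constraints over $B\ni1$ shows that $\sum_\pi x_\pi=1$ is automatic. The dual LP maximizes $\sum_y\langle a_y,W_y\rangle$ over $f\in\cF_n$ and vectors $a_y\in\R^n$ with $a_y(B)\le f(B)$ for all $B$. By \eqref{eq:H}, this is \eqref{eq:dual}.

\textbf{Finiteness:} A basis of the LP in \eqref{eq:H} is a family of $n$ blocks with linearly independent indicators. It determines the vector $a$ with $a(B)=f(B)$ on those blocks, and $a$ is linear in $f$. Dual feasibility of the basis is thus a finite system of rational linear inequalities in $f$ that does not involve $p$. The hyperplanes of all these inequalities cut $\cF_n$ into finitely many closed rational polyhedra.

Fix $p$. A basis that is optimal at a relative interior point of one of these polyhedra stays primal and dual feasible on all of it. Hence, $f\mapsto H_f(p)$ is linear on each polyhedron, and so is the objective in \eqref{eq:dual}. A linear function that is bounded above on a polyhedron is maximized at every point of some minimal face. So, we may form $\cF_n^*$ by taking one rational point from each minimal face of each polyhedron. \qed

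\subsection{Proof of Theorem~\ref{thm:four}}\label{pf:four}

For $\nu\in\R^{\cB}$, define $\Delta(\nu)\in\R^4$ by $\Delta_l(\nu)=\nu(\{l\})-\nu([4]\setminus\{l\})$. We abbreviate $\nu(\{i,j\})$ to $\nu_{ij}$.

\begin{lemma}[Random Partitions of Four Points]\label{lem:Q4}
A vector $\nu\in\cD(\one)$ lies in $\cQ_4$ if and only if $\Delta(\nu)=\sum_{k<l}z_{kl}(e_k+e_l)$ for some $z_{kl}\ge0$.
\end{lemma}

\begin{proof}
For a deterministic partition, $\Delta$ equals $0$, some $e_k+e_l$, or $\one$. This gives necessity.

For sufficiency, let $\theta=\sum_{|B|\ge3}\nu(B)$ and $c_{ij}=\nu_{ij}+z_{ij}$, where the subscripts are unordered. The equation $\sum_{B\ni i}\nu(B)=1$ reads $\sum_{j\ne i}c_{ij}=1-\theta$. For a split $ij|kl$ of $[4]$ into two pairs, add the equations for $i,j$ and subtract those for $k,l$. This gives $c_{ij}=c_{kl}$. Therefore,
\[
\theta+\sum_{ij|kl}\max\{\nu_{ij},\nu_{kl}\}\le\theta+c_{12}+c_{13}+c_{14}=1.
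\]
Hence, we can give each block $B$ with $|B|\ge2$ a subinterval of $[0,1]$ of length $\nu(B)$, so that two subintervals overlap only if they belong to complementary pairs. A uniform point of $[0,1]$ selects disjoint blocks, which we complete to a partition using singletons. Its block probabilities agree with $\nu$ when $|B|\ge2$. They then agree on singletons too, because both vectors lie in $\cD(\one)$.
\end{proof}

\textbf{Step 1: A four-dimensional dual.} The dual of the cone in Lemma~\ref{lem:Q4} is $\cT=\{t\in\R^4:t_k+t_l\ge0\text{ for all }k\ne l\}$. Define
\[
f_t(\{l\})=1-t_l,\qquad f_t([4]\setminus\{l\})=1+t_l,\qquad f_t(B)=1\ \text{ if }|B|\in\{2,4\},
\]
so that $\langle f_t,\mu\rangle=|\mu|-\langle t,\Delta(\mu)\rangle$. In \eqref{eq:primal}, the vector $\sum_y\mu_y$ always lies in $\cD(\one)$. Dualizing the cone constraint gives
\begin{equation}\label{eq:Lambda}
\kappa(W)=\max_{t\in\cT}\Lambda(t),\qquad\text{where }\Lambda(t)\triangleq\sum_yH_{f_t}(W_y).
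\end{equation}

\textbf{Step 2: The lower bound.} Consider the twenty points $t^J=\frac12\one_J$ and $s^l=\frac12\one-e_l$ of $\cT$. Put
\[
\phi_{t^J}(p)=h_J(p),\qquad\phi_{s^l}(p)=g_l(p)-\langle s^l,p\rangle .
\]
Since $\sum_y\langle s^l,W_y\rangle=\langle s^l,\one\rangle=1$, the twenty sums $\sum_y\phi_t(W_y)$ are the terms in the theorem.

The vectors $\frac12(e_i+e_j)$ for $i\ne j$, $e_i$ for $i\notin J$, and $\frac12\one-e_j$ for $j\in J$ all satisfy $a(B)\le f_{t^J}(B)$ for every $B$. So, $H_{f_{t^J}}\ge h_J$ by \eqref{eq:H}.

Next, let $\cE_l=\{B:|B\setminus\{l\}|\ge2\}$. Checking each type of block shows that, for $\lambda\ge0$,
\begin{equation}\label{eq:shift}
f_{\lambda s^l}(B)+\lambda s^l(B)=1+\lambda\one_{\{B\in\cE_l\}}.
\end{equation}
The vectors $e_l$, $\frac12\one$, and $e_i+e_j$ for distinct $i,j\ne l$ all satisfy $a(B)\le1+\one_{\{B\in\cE_l\}}$. Subtracting $s^l$ from them gives $H_{f_{s^l}}\ge\phi_{s^l}$. By \eqref{eq:Lambda}, each of the twenty terms is at most $\kappa(W)$.

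\textbf{Step 3: Restriction to a cube.} We claim that \eqref{eq:Lambda} has a maximizer in $[-\frac12,\frac12]^4$. The pair constraints $a_i+a_j\le1$ in \eqref{eq:H} imply that $a(B)\le\frac32$ for every triple $B$. Hence, lowering a coordinate of $t$ to a value that is still at least $\frac12$ can only enlarge the feasible set of vectors $a$, and so cannot decrease $\Lambda$. If all coordinates of $t\in\cT$ are at least $-\frac12$, we truncate them at $\frac12$ and remain in $\cT$.

Otherwise, $t_l=-\lambda/2$ for some $l$ and some $\lambda>1$. The other coordinates are at least $\lambda/2$, and we lower them to $\lambda/2$. This leads to the point $\lambda s^l$. By \eqref{eq:shift},
\[
\Lambda(\lambda s^l)=\sum_y\min_{\mu\in\cD(W_y)}\big(|\mu|+\lambda\mu(\cE_l)\big)-\lambda .
\]
Choose minimizers $\mu_y$ for the value $\lambda=1$. At that value, a block with exactly two elements other than $l$ costs $2$. It can be split, at no cost, into two blocks outside $\cE_l$. So, we may assume that every block of $\cE_l$ used by $\mu_y$ contains $[4]\setminus\{l\}$, whence $\sum_y\mu_y(\cE_l)\le1$. For $\lambda>1$, we obtain
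\[
\Lambda(\lambda s^l)\le\Lambda(s^l)+(\lambda-1)\Big(\sum_y\mu_y(\cE_l)-1\Big)\le\Lambda(s^l),
\]
which proves the claim.

\textbf{Step 4: Rounding.} Fix $t\in\cT\cap[-\frac12,\frac12]^4$. Let $\xi$ be uniform on $(0,\frac12)$, and set $T_i=\frac12\operatorname{sign}(t_i)\one_{\{|t_i|>\xi\}}$. Then $\E[T]=t$, and $t_i\le t_j$ implies $T_i\le T_j$. At most one coordinate of $t$ is negative, and a negative coordinate has the least absolute value. Hence, $T$ is always one of the twenty points.

We will construct, for each $p$, a vector $\mu\in\cD(p)$ that does not depend on $\xi$ and satisfies
\begin{equation}\label{eq:key}
\langle f_T,\mu\rangle\le\phi_T(p)\quad\text{for every value of }\xi .
\end{equation}
Since $f_t$ is affine in $t$, this gives $H_{f_t}(p)\le\E\langle f_T,\mu\rangle\le\E[\phi_T(p)]$. Summing over the columns of $W$ then bounds $\Lambda(t)$ by an average of the twenty terms, which completes the proof.

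Relabel the coordinates of $p$ and $t$ together so that $p_1\ge p_2\ge p_3\ge p_4$. Let $u=p_1-p_2$ and $v=p_3-p_4$, and put
\[
w=\min\{u,v\}\,\one_{\{t_4>t_1\}},\qquad w'=\min\big\{p_4,\tfrac12(u-v)_+\big\}\,\one_{\{t_1<0\}}.
\]
Define $\mu$ by the following table, with all other blocks having mass zero:
\[
\begin{array}{c|cccccc}
B&\{1\}&\{1,2\}&\{1,3\}&\{1,4\}&\{1,2,3\}&[4]\\\hline
\mu(B)&u-w-2w'&p_2-p_3+w+w'&w+w'&w'&v-w&p_4-w'
\end{array}
\]
If $t_1<0$, then $t_4>t_1$, so $u-w=(u-v)_+\ge2w'$. Thus, $\mu\ge0$. One reads off that $\mu\in\cD(p)$, $|\mu|=p_1$, and
\begin{equation}\label{eq:cost}
\langle f_T,\mu\rangle=p_1-T_1(u-w-2w')+T_4(v-w).
\end{equation}

Suppose that $T=t^J$. Then $T_1w'=0$. By monotonicity of the rounding, $w(T_4-T_1)=\min\{u,v\}(T_4-T_1)_+$. So, \eqref{eq:cost} equals
\[
\begin{cases}
p_1&\text{if }1\notin J,\ 4\notin J,\\
(p_1+p_2)/2&\text{if }1\in J,\ 4\notin J,\\
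|p|/2-p_4&\text{if }1\in J,\ 4\in J,\\
\max\{p_1,\ |p|/2-p_4\}&\text{if }1\notin J,\ 4\in J.
\end{cases}
\]
In each case, this is at most $h_J(p)$.

Suppose instead that $T=s^l$, so that $t_l<0$. We must show that $C\triangleq\langle f_T,\mu\rangle+|p|/2-p_l$ is at most $g_l(p)$.
\begin{itemize}
\item If $l\in\{2,3\}$, then $w'=0$ and \eqref{eq:cost} equals $|p|/2-p_4$. So, $C=p_1+p_{5-l}$.
\item If $l=4$, then $w=w'=0$ and \eqref{eq:cost} equals $|p|/2-p_3$. So, $C=p_1+p_2$.
\item If $l=1$, then $w=\min\{u,v\}$ and $C=|p|/2+|u-v|/2-w'$. This equals $p_2+p_3$ if $u\le v$, equals $|p|/2$ if $0\le u-v\le2p_4$, and equals $p_1$ if $u-v\ge2p_4$.
\end{itemize}
Each of these values occurs in the maximum defining $g_l(p)$. This proves \eqref{eq:key}. \qed

\section{Proofs of the Bounds}\label{sec:bounds}

\subsection{Proof of Theorem~\ref{thm:gap}}\label{pf:gap}

The lower bound holds because a union is at least as likely as each of its members. For the upper bounds, we use the weights underlying the construction in \cite{MS24}. For $y\in\Y$ and $B\in\cB$, let
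\[
w(y,B)=\Big(\min_{i\in B}P_i(y)-\max_{i\notin B}P_i(y)\Big)_+,
\]
where an empty maximum is zero. This is the length of the set of levels $x>0$ at which $\{i:P_i(y)\ge x\}=B$. Writing $N_i=\sum_yw(y,\{i\})$, we therefore have
\begin{equation}\label{eq:layers}
\sum_{B\ni i}w(y,B)=P_i(y),\qquad\sum_y\sum_{|B|\ge2}w(y,B)=\ttwo(W),\qquad\sum_iN_i=\tmax(W)-\ttwo(W).
\end{equation}

\textbf{First bound:} For $|B|\ge2$, choose weights $0\le\tilde w(y,B)\le w(y,B)$ with total $\min\{1,\ttwo(W)\}$ and with $\tilde w(y,[n])=w(y,[n])$. This is possible because $\sum_yw(y,[n])=\tau(W)\le1$. Define $\mu_y\in\cD(W_y)$ by $\mu_y(B)=\tilde w(y,B)$ for $|B|\ge2$, with the remaining mass placed on singletons.

The blocks with $|B|\ge2$ have total mass at most one under $\sum_y\mu_y$. So, this vector is realized by a random partition with at most one non-singleton block. By \eqref{eq:primal},
\[
\kappa(W)\le\tmax(W)+\sum_y\sum_{2\le|B|\le n-1}(|B|-1)\big(w(y,B)-\tilde w(y,B)\big)\le\tmax(W)+(n-2)(\sigma-1).
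\]

\textbf{Second bound:} If $\sigma=1$, all claims follow from the first bound. So, let $\sigma=\ttwo(W)>1$, and run independent rounds of the following procedure. Draw a pair $(y,B)$ with $|B|\ge2$ with probability $w(y,B)/\sigma$, and make a \emph{shared offer} of $y$ to every $i\in B$. Then, independently for each $i\notin B$, make a \emph{private offer} of $y'$ to $i$ with probability $w(y',\{i\})/(\sigma-1+N_i)$, and make no offer to $i$ with the remaining probability.

By \eqref{eq:layers}, $\P(i\notin B)=(\sigma-1+N_i)/\sigma$. Hence, in each round, $i$ receives a private offer of $y$ with probability $w(y,\{i\})/\sigma$, and some offer of $y$ with probability $P_i(y)/\sigma$. Let $Y_i$ be the first offer that $i$ receives. Then $Y_i\sim P_i$, and this offer is private with probability $N_i$.

The shared offers of the first $k$ rounds contribute at most $k$ values. Any other value belongs to an index whose first offer is private, or to an index that receives no offer in those rounds. Therefore,
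\[
\kappa(W)\le k+n(1-1/\sigma)^k+\sum_iN_i=k+n(1-1/\sigma)^k+\tmax(W)-\sigma .
\]

\textbf{Logarithmic form:} Let $\rho=1-1/\sigma$. Define $\psi(x)=x$ for $x\le\sigma$ and $\psi(x)=\sigma+\sigma\ln(x/\sigma)$ for $x\ge\sigma$. Since $\psi$ is concave, $\psi(x)-\psi(\rho x)\ge\psi'(x)(1-\rho)x=1$ for $x\ge\sigma$. Take the least $k$ with $n\rho^k\le\sigma$; it is positive because $\sigma\le n/2$. Telescoping gives $k+n\rho^k\le\psi(n)=\sigma+\sigma\ln(n/\sigma)$. The last inequality of the theorem follows from $1\le\sigma\le\tmax(W)$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{pf:sharp}

Call $A\subseteq\Y$ a \emph{transversal} if it meets the support of every row of $W$. Under any coupling, $\{Y_1,\dots,Y_n\}$ is almost surely a transversal. Hence,
\begin{equation}\label{eq:trans}
\kappa(W)\ge\min\{|A|:A\text{ is a transversal}\}.
\end{equation}

\textbf{Part 1:} The upper bound is contained in Theorem~\ref{thm:gap}. For the lower bound, take the $n$-ary symmetric channel with crossover probability $\delta=\sigma(n-1)/n\in[1-1/n,1]$. Its off-diagonal entries equal $\sigma/n$ and are at least its diagonal entries. So, $\tmax=\ttwo=\sigma$ and $\tau=n-(n-1)\sigma$. In any coupling, all variables agree with probability at most $\tau$. Hence, $\kappa\ge2-\tau=\sigma+(n-2)(\sigma-1)$.

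\textbf{Part 2:} Let $\rho=1-1/\sigma$. For the upper bound, take $k=\lceil\ln n/\ln(1/\rho)\rceil$ in \eqref{eq:gap}. The gap is then at most $k+n\rho^k-1\le k$.

For the lower bound, let
\[
k=\Big\lfloor\frac{\ln n-2\ln\ln n}{\ln(1/\rho)}\Big\rfloor,\qquad m=\lceil k^2/\rho\rceil,\qquad r=\lceil m/\sigma\rceil,
\]
where $n$ is large enough that $k\ge2$. Choose $n$ independent uniformly random $r$-subsets of $[m]$, and let $P_i$ be uniform on the $i$th subset. Then $\ttwo\le\tmax\le m/r\le\sigma$. One random subset misses a given $k$-set with probability
\[
\prod_{j=0}^{k-1}\frac{m-r-j}{m-j}\ge\Big(\rho-\frac km\Big)^k\ge\rho^k\Big(1-\frac1k\Big)^k\ge\frac{\rho^k}{4}.
\]
Since $n\rho^k\ge\ln^2n$, the expected number of transversals of size $k$ is at most $\exp(k\ln m-\frac14\ln^2n)$. This is less than one for large $n$, because $k\ln m=O(\ln n\,\ln\ln n)$. By \eqref{eq:trans}, some choice of subsets has $\kappa\ge k+1$, which proves the lower bound.

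If $\sigma=q/(q-1)$, let $d=\lfloor\log_qn\rfloor$ and $\Y=\mathbb{F}_q^d$. Take as rows the uniform PMFs on the complements of the linear hyperplanes, and repeat rows until there are $n$ of them. Then $\ttwo\le\tmax\le q^d/(q^d-q^{d-1})=\sigma\le2$. Any $d-1$ vectors lie in a common hyperplane, so $\kappa\ge d$ by \eqref{eq:trans}.

\textbf{Part 3:} The upper bound is in Theorem~\ref{thm:gap}. For fixed $\sigma$, the random channels of Part 2 have
\[
\frac{\kappa}{\tmax}\ge\frac{(1-o(1))\ln n}{\sigma\ln\frac{\sigma}{\sigma-1}}.
\]
The denominator tends to one as $\sigma\to\infty$. \qed

\subsection{Proof of Proposition~\ref{prop:bn}}\label{pf:bn}

Write $Z=\pa(U)$, $K=P_{U|Z}$, and $Q(v,z)=\min_xP_{V,Z|X}(v,z|x)$. Given $Z$, the node $U$ is independent of $(V,X)$. So, for all $x$,
\begin{align*}
P_{V,U|X}(v,u|x)&=\sum_zQ(v,z)K(u|z)+\sum_z\big(P_{V,Z|X}(v,z|x)-Q(v,z)\big)K(u|z)\\
&\le\sum_zQ(v,z)K(u|z)+\Big(\max_{x'}P_{V|X}(v|x')-\sum_zQ(v,z)\Big)\max_zK(u|z).
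\end{align*}
The right side does not depend on $x$. Its sum over $u$ and $v$ is $\tau(P_{V,Z|X})+(\tmax(P_{V|X})-\tau(P_{V,Z|X}))\,\tmax(K)$, which is the stated bound. \qed

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

\subsection{Preliminaries}

We use two published results. First, Petrank \cite{Pet94} proved that, for some constant $\gamma>0$, it is NP-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring makes at least a $\gamma$ fraction of the edges monochromatic. We call the latter graphs \emph{far}.

Second, Raz \cite{Raz98} proved the following. If a two-prover one-round game has value at most $1-\gamma'<1$, then its $\ell$-fold parallel repetition has value at most $2^{-c_0\ell}$, where $c_0>0$ depends only on $\gamma'$ and the sizes of the answer sets.

For a graph $(V,E)$, consider the following game. The first prover receives a uniform edge and gives its endpoints two distinct colors from $[3]$. The second prover receives a uniform endpoint of that edge and colors it. They win if they agree on that endpoint. For a far graph, the second prover's strategy is a coloring with at least a $\gamma$ fraction of monochromatic edges. On each such edge, the provers lose with probability at least $\frac12$. Hence, the repeated game has value at most $2^{-c_0\ell}$ for an absolute constant $c_0>0$.

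We also need a version of the partition systems of \cite{Fei98}. Fix integers $L,d\ge1$ and $D\ge2$. A \emph{pattern} is a set $R\subseteq[L]\times[D]$ with $|R|\le d$ in which no first coordinate is repeated. A function $z:[L]\to[D]$ \emph{avoids} $R$ if $z(\beta)\ne j$ for all $(\beta,j)\in R$.

\begin{lemma}[Avoiding Families]\label{lem:avoid}
In time polynomial in $(LD+1)^d$, one can construct a family $\cZ$ of functions $[L]\to[D]$ such that every pattern is avoided by some member, and
\[
|\cZ|\le1+d\exp\Big(\frac{d}{D-1}\Big)\ln(LD+1).
\]
\end{lemma}

\begin{proof}
There are at most $(LD+1)^d$ patterns. A uniformly random function avoids a given one with probability at least $(1-1/D)^d\ge s$, where $s=\exp(-d/(D-1))$. Given any list of patterns, fix the values of $z$ one at a time without decreasing the conditional expectation of the number of avoided patterns. This finds a function that avoids at least an $s$ fraction of the list. Delete those patterns and repeat. After $k$ steps, at most $(LD+1)^d\exp(-sk)$ patterns remain. This is less than one once $k>d\ln(LD+1)/s$.
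\end{proof}

\subsection{Construction of the Channel}

Fix a graph $(V,E)$ and parameters $\eta\in(0,1)$, $D\ge2$, $d$, and $\ell$ such that
\begin{equation}\label{eq:rep}
2^{-c_0\ell}<\frac{\eta}{D^2d^2}.
\end{equation}
For $\mathbf v\in V^\ell$ and $\mathbf e\in E^\ell$, write $\mathbf v\in\mathbf e$ if each coordinate of $\mathbf v$ is an endpoint of the corresponding coordinate of $\mathbf e$. A \emph{coloring} $\alpha$ of $\mathbf e$ gives two distinct colors to the endpoints of each coordinate, separately for each coordinate. There are $6^\ell$ colorings of $\mathbf e$. If $\mathbf v\in\mathbf e$, let $\alpha|_{\mathbf v}\in[3]^\ell$ list the colors given to $\mathbf v$. Apply Lemma~\ref{lem:avoid} with $L=3^\ell$, identifying $[L]$ with $[3]^\ell$.

The outputs of $W$ are the pairs $(\mathbf e,\alpha)$, where $\alpha$ is a coloring of $\mathbf e$. The inputs are the tuples $x=(\mathbf v,\mathbf e^1,\dots,\mathbf e^D,z)$ with $z\in\cZ$ and $\mathbf v\in\mathbf e^j$ for all $j$. To sample from $P_x$, draw $\beta\in[3]^\ell$ uniformly and set $\mathbf e=\mathbf e^{z(\beta)}$. Then draw $\alpha$ uniformly from the $2^\ell$ colorings of $\mathbf e$ with $\alpha|_{\mathbf v}=\beta$.

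An output $(\mathbf e,\alpha)$ of $P_x$ determines $\beta$, so every entry of $W$ is $0$ or $6^{-\ell}$. Every output has positive probability under an input with $\mathbf e^1=\dots=\mathbf e^D=\mathbf e$. Hence,
\[
\tmax(W)=M\triangleq|E|^\ell .
\]

\subsection{Colorable Graphs}

Let $\chi$ be a proper 3-coloring, and let $\pi_1,\dots,\pi_\ell$ be independent uniform permutations of $[3]$. Use the coloring $\pi_i\circ\chi$ in coordinate $i$. This defines a coloring $\alpha_{\mathbf e}$ of every $\mathbf e$ and a color vector $\beta_{\mathbf v}$ for every $\mathbf v$. For each input $x$, set
\[
Y_x=(\mathbf e^j,\alpha_{\mathbf e^j}),\qquad\text{where }j=z(\beta_{\mathbf v}).
\]
The vector $\beta_{\mathbf v}$ is uniform. Given $\beta_{\mathbf v}$, each $\alpha_{\mathbf e^j}$ is uniform among the colorings that restrict to it. So, $Y_x\sim P_x$. All the $Y_x$ lie in the set $\{(\mathbf e,\alpha_{\mathbf e}):\mathbf e\in E^\ell\}$, which has $M$ elements. Thus, $\kappa(W)=\tmax(W)$.

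\subsection{Far Graphs}

We claim that if the graph is far, then
\begin{equation}\label{eq:sound}
\kappa(W)>(1-\eta)\frac dD\,\tmax(W).
\end{equation}
Otherwise, \eqref{eq:trans} gives a transversal $A$ with $|A|\le(1-\eta)Md/D$. Let $A(\mathbf e)=\{\alpha:(\mathbf e,\alpha)\in A\}$.

Draw $(\mathbf e^1,\mathbf v)$ as the questions of the repeated game. Then draw $\mathbf e^2,\dots,\mathbf e^D$ independently from the conditional law of $\mathbf e^1$ given $\mathbf v$. The $\mathbf e^j$ are conditionally i.i.d.\ given $\mathbf v$, and each is uniform on $E^\ell$. So, $\E\sum_j|A(\mathbf e^j)|\le(1-\eta)d$. By Markov's inequality, $\sum_j|A(\mathbf e^j)|\le d$ with probability at least $\eta$.

On this event, the set
\[
R=\{(\alpha|_{\mathbf v},j):j\in[D],\ \alpha\in A(\mathbf e^j)\}
\]
has at most $d$ elements. Suppose it were a pattern. Some $z\in\cZ$ would avoid it, and then $A$ would miss the support of $P_x$ for $x=(\mathbf v,\mathbf e^1,\dots,\mathbf e^D,z)$. This is impossible, so $R$ contains $(\beta,j)$ and $(\beta,j')$ for some $\beta$ and some $j\ne j'$. By symmetry and a union bound over pairs, the following event has probability at least $\eta/D^2$: the sets $A(\mathbf e^1)$ and $A(\mathbf e^2)$ have size at most $d$, and they contain colorings with the same restriction to $\mathbf v$.

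Now let the first prover answer with a uniform element of $A(\mathbf e^1)$. Let the second prover sample $\mathbf e^2$ given $\mathbf v$, and answer with the restriction of a uniform element of $A(\mathbf e^2)$. A prover whose set is empty answers arbitrarily. They win with probability at least $\eta/(D^2d^2)$. Private randomness does not increase the value of a game, so this contradicts \eqref{eq:rep} and proves \eqref{eq:sound}.

\subsection{Choice of Parameters}

Let $N=|V|+|E|$. The channel has $n\le N^{\ell(D+1)}|\cZ|$ inputs and at most $(6N)^\ell$ outputs. In both parts, let $\ell$ be the least integer satisfying \eqref{eq:rep}.

\textbf{Part 1:} Take $\eta=\frac12$, $D=2$, and $d=\lceil4c\rceil$. All parameters are constants, so the reduction runs in polynomial time. For far graphs, \eqref{eq:sound} gives $\kappa(W)>c\,\tmax(W)$.

\textbf{Part 2:} Take $\eta=\epsilon/3$, $D=\lceil3/\epsilon\rceil$, and $d=\lceil\ln^2N\rceil$. Then $\ell=O(\ln\ln N)$, and the reduction runs in time $\exp(O(\ln^2N\,\ln\ln N))$. By Lemma~\ref{lem:avoid},
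\[
\ln n\le\frac d{D-1}+O(\ln N\,\ln\ln N)=(1+o(1))\frac d{D-1}.
\]
So, for large far graphs, \eqref{eq:sound} gives
\[
\frac{\kappa(W)}{\tmax(W)}>(1-\epsilon/3)^2(1-o(1))\ln n>(1-\epsilon)\ln n .
\]
A polynomial time distinguisher would therefore solve Petrank's NP-hard problem in quasi-polynomial time. \qed

\section{Conclusion}\label{sec:conclusion}

We studied the minimal coupling problem of Makur and Singh without the hypothesis $\ttwo\le1$. Its value has a finite formula for every $n$ and a closed form for $n=4$. The max-Doeblin coefficient approximates it within a factor of $1+\ln n$. This factor is asymptotically optimal for $\tmax$ itself and, under a standard assumption, for every polynomial time algorithm.

Three questions remain open. We have not listed the sets $\cF_n^*$ for $n\ge5$. For $\sigma>n/(n-1)$, we know $G_n(\sigma)$ only asymptotically. Finally, under the weaker assumption $\mathrm{P}\ne\mathrm{NP}$, we exclude only constant approximation factors. Reaching $(1-\epsilon)\ln n$ under that assumption, as Dinur and Steurer \cite{DS14} did for set cover, appears to require a low-error proof system whose local views have witness-independent distributions.

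\end{document}
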